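\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mtr}{\textsc{mtr}$_\beta$}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\score}{\mathrm{sc}}

\title{Tight approximation thresholds in time-inconsistent planning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A time-inconsistent agent keeps revising its plans, and may therefore procrastinate or abandon a project. In the graph model of Kleinberg and Oren, a designer can counter this by placing rewards on the nodes of the task graph. Tang, Teng, Wang, Xiao and Xu proved that minimizing the total reward is NP-hard, and later gave a $2n$-approximation for graphs with $n$ nodes.

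We determine the approximability of this problem for every fixed bias $\beta\in(0,1)$. For non-negative rewards the threshold is $\beta(1-\beta)n$, including the constant: for every $\varepsilon>0$, the ratio $(\beta(1-\beta)+\varepsilon)n+2$ is achievable in polynomial time, and the ratio $(\beta(1-\beta)-\varepsilon)n$ is NP-hard. If negative rewards are allowed, the ratio $\varepsilon n+1$ is achievable, $n^{1-\varepsilon}$ is NP-hard, and sublinear ratios are W[1]-hard. We also sharpen the other two results of Tang et al. We find the worst-case cost ratio of every individual graph, and we show that the approximation threshold for motivating subgraphs is exactly $1/\beta$.
\end{abstract}

\section{Introduction}

People often fail to carry out plans that they made themselves, although nothing has changed in the meantime. Two such failures have received particular attention in behavioral economics. In \emph{procrastination}, a task is put off again and again at a growing cost \cite{Ak,OR}. In \emph{abandonment}, a project is dropped after effort has been spent on it. Both are explained by present bias: today's effort weighs more than tomorrow's.

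A teacher or an employer who knows this can try to help, by forbidding some actions or by paying for intermediate progress. This paper asks how well such help can be designed in polynomial time.

\subsection{The time-inconsistent planning model}

Kleinberg and Oren \cite{KO} represent a project by an acyclic directed graph whose nodes are states and whose edges are actions with costs. At each node the agent compares all paths to the goal. It counts the first edge in full and multiplies all later costs and rewards by a factor $\beta<1$. It takes one step on the path that looks best, and then plans afresh. When the goal is pursued for the sake of rewards, the agent quits as soon as no path looks worthwhile.

The model has since been studied with random bias \cite{GILP}, with penalties \cite{AK2}, and from the viewpoint of parameterized complexity \cite{FS,BDIS}. We stay with the original setting.

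\subsection{Earlier results and our contributions}

Kleinberg and Oren posed three problems, which Tang et al.\ \cite{T14,T17} answered. We give a tight form of each answer. The third is our main result.

\begin{enumerate}
\item \emph{Cost ratio.} How much more than the optimum can the agent pay? Tang et al.\ bound the ratio by $\beta^{2-k}$ for graphs without a $k$-fan minor. This is tight for fans, but it can be exponentially too large for other graphs.

We show that the worst case over all edge costs on a given graph $G$ is exactly $\beta^{-\kappa(G)}$, for an explicit parameter $\kappa(G)$ (Theorem~\ref{thm:ratio}).

\item \emph{Motivating subgraphs.} What is the least reward at the goal that suffices if edges may be deleted? The problem is NP-hard \cite{T14,AK1}. Albers and Kraft \cite{AK1} give approximations with ratios $1/\beta$ and $1+\sqrt n$. They prove hardness for the ratio $\sqrt n/3$, using instances in which $\beta$ depends on $n$.

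We show that for each fixed $\beta$, every constant ratio below $1/\beta$ is NP-hard (Theorem~\ref{thm:ms}).

\item \emph{Intermediate rewards.} What is the least total reward that must be placed on the nodes? Tang et al.\ \cite{T14} prove NP-hardness for three versions: non-negative rewards (I), non-negative rewards that must all be collected (II), and rewards of either sign (III). Their conference paper \cite{T17} adds a $2n$-approximation. To our knowledge no better algorithm was known, and no constant ratio had been ruled out. Albers and Kraft \cite{AK1} rule out every finite ratio for a different objective, in which uncollected rewards are free. Their argument concerns budget zero and does not apply when all rewards count.

We show that the threshold for versions I and II is $\beta(1-\beta)n$ (Theorem~\ref{thm:main}). Version III can be approximated within every linear ratio, but not within a sublinear one unless $\mathrm{FPT}=\mathrm{W}[1]$ (Theorem~\ref{thm:signed}).
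\end{enumerate}

\section{Formal description of the model}

A task graph $G$ is an acyclic directed graph with $n$ nodes, a start $s$, a target $t\ne s$, and edge costs $c(u,v)\ge0$. Every node lies on an $s$-$t$ path. We write $c(P)$ for the cost of a path, $d(u,v)$ for the least cost of a $u$-$v$ path ($\infty$ if there is none), and $d(v)=d(v,t)$. A triple $(u,v,x)$ denotes an edge from $u$ to $v$ of cost $x$.

Fix $\beta\in(0,1)$ and put
\[b=1/\beta,\qquad \lambda=(1+b)/2,\qquad\text{so that } 1<\lambda<b.\]
In statements about complexity $\beta$ is rational, and hidden constants may depend on it.

At a node $u$ the agent moves to an out-neighbor $v$ that minimizes $c(u,v)+\beta d(v)$, or equivalently $b\,c(u,v)+d(v)$. A \emph{run} is a path that the agent can produce under some way of breaking ties. The \emph{cost ratio} of a run $P$ is $c(P)/d(s)$.

In Sections~\ref{sec:ms}--\ref{sec:signed} the agent may also quit. As in \cite{AK1}, a design is \emph{motivating} if every run reaches $t$. Our hardness results do not depend on this convention: our solutions of yes-instances have a unique run, and our arguments for no-instances apply to any run that reaches $t$.

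\section{Maximum cost ratio of a given graph}

Let $P=u_0u_1\cdots u_\ell$ be an $s$-$t$ path. A \emph{shortcut} is a path between two nodes of $P$ with no inner node on $P$. For $0\le j<\ell$, let $\kappa(P,j)$ be the number of indices $i<j$ such that some shortcut leads from $u_i$ to a node after $u_j$. Let $\kappa(G)$ be the maximum of $\kappa(P,j)$ over all $P$ and $j$. It does not depend on the costs.

\begin{theorem}\label{thm:ratio}
For every $G$, the supremum of the cost ratio over all edge costs with $d(s)>0$ is $\beta^{-\kappa(G)}$.
\end{theorem}

The fan $\mathcal F_k$ is a path on $k$ nodes together with one node adjacent to all of them. The shortcuts counted by $\kappa(P,j)$ and the node $u_j$ give an $\mathcal F_{\kappa(P,j)+1}$-minor of the underlying undirected graph, as observed in \cite{T14}. So the theorem contains the bound $\beta^{2-k}$. It can be much stronger. If $s$ has an edge to every node of a directed path on $k$ nodes that ends at $t$, then the underlying graph is $\mathcal F_k$, but $\kappa(G)\le1$.

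\subsection{The upper bound}

We start from the key inequality of \cite{T14} and read it as a statement about a random walk. Let $P=u_0\cdots u_\ell$ be a run and $c_i=c(u_i,u_{i+1})$. Fix a cheapest $u_i$-$t$ path. Let $v$ be its second node, and let $u_{w(i)}$ be its first node on $P$ after $u_i$. Then $d(v)\ge d(u_{w(i)})$, and the agent's choice at $u_i$ gives
\[
d(u_i)=c(u_i,v)+\beta d(v)+(1-\beta)d(v)\ \ge\ c_i+\beta d(u_{i+1})+(1-\beta)d(u_{w(i)}).
\]
Toss an independent coin for each index, with probability $\beta$ of heads. Start a walk at $0$, and let it move from $i$ to $i+1$ on heads and to $w(i)$ on tails, until it reaches $\ell$. Backward induction gives
\[d(s)\ge\sum_{j<\ell}\Pr[\text{the walk visits }j]\,c_j.\]
The walk visits $j$ if the coins show heads at all $i<j$ with $w(i)>j$. There are at most $\kappa(G)$ such indices, so $d(s)\ge\beta^{\kappa(G)}c(P)$.

\subsection{Tightness for every graph}

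Let $\kappa=\kappa(G)=\kappa(P,j)$, with shortcuts starting at indices $i_1<\dots<i_\kappa<j$, and let $1<\tau<b$. Give the first edge of the $a$-th shortcut cost $\tau^{a-1}$, and give $(u_j,u_{j+1})$ cost $\tau^\kappa$. These edges are distinct, and none is a later edge of a shortcut, since their tails are distinct nodes of $P$. The other edges of $P$ and of the shortcuts cost $0$. All remaining edges cost $b^{\kappa+1}$, so they are never chosen and do not affect the distances from nodes of $P$.

At $u_{i_a}$ the agent values the shortcut at $\tau^{a-1}$ and the next edge of $P$ at $\beta\tau^a$, which is smaller. So it follows $P$ and pays $\tau^\kappa$, while $d(s)=1$. Letting $\tau\to b$ completes the proof of Theorem~\ref{thm:ratio}. \qed

\section{Hardness of approximating motivating subgraphs}\label{sec:ms}

Suppose that a single reward $\rho$ lies at $t$. The agent quits at $u$ if $\min_v\,(b\,c(u,v)+d(v))>\rho$. We seek the least $\rho$ for which some subgraph is motivating. Every solution has $\rho\ge d(s)$, and a cheapest path is motivating for $\rho=b\,d(s)$. This is the $1/\beta$-approximation of \cite{AK1}.

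\begin{theorem}\label{thm:ms}
For every fixed $\beta$ and $\varepsilon>0$, it is NP-hard to approximate the least such reward within $1/\beta-\varepsilon$.
\end{theorem}

\begin{proof}
We combine the clause gadget of \cite{T14} with a long initial path, which plays the part of the amplification step in \cite{AK1}. Take a 3-CNF with $m$ clauses, none containing a variable and its negation. For a small rational $\delta>0$ put
\[y=\frac{(b+\frac12)\delta}{b-1},\qquad \theta=1+y+\delta,\qquad K=\lceil b/\delta\rceil.\]
The graph has the following parts.
\begin{enumerate}
\item The \emph{bus} is a path $s=u_1,\dots,u_{K+m+1}$ with edges of cost $\delta$. It continues to $t$ along a path of total cost $\theta$ whose edges cost at most $\delta$.
\item There is an edge $(w,t,1)$. Each variable $x$ gives edges $(x,w,0)$, $(x,x',\delta)$ and $(x',w,0)$.
\item For $i\le K+m$ there is an \emph{exit} $(u_i,e_i,y)$. For $i\le K$ there is an edge $(e_i,w,\delta)$. There is an edge $(e_{K+j},x,\delta)$ if clause $j$ contains $x$, and an edge $(e_{K+j},x,0)$ if it contains $\neg x$.
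\end{enumerate}

Suppose the formula is satisfiable. Delete $(x,x')$ for each true variable and $(x,w)$ for each false one. At each $e_{K+j}$ keep only the edge of one true literal. Every route to $t$ that starts with an exit now costs $\theta$, and $d(u_i)=\theta$ for all $i$. At $u_i$ the agent values the bus at $\theta+b\delta$ and the exit at $\theta+(b-1)y=\theta+b\delta+\delta/2$. So it stays on the bus, and the reward $\theta+b\delta=1+O(\delta)$ suffices.

Now suppose that the formula is unsatisfiable, and that in some subgraph a run reaches $t$ with $\rho<b$. The run cannot visit $w$, so it is the bus. In the subgraph, let $d_i$ be the distance from $u_i$ to $t$, and let $E_i$ be the least cost of a $u_i$-$t$ path that starts with the exit. All finite values of $d_i$ and $E_i$ lie in $\theta+\delta\mathbb Z$. The agent's choice gives $d_{i+1}\le E_i+\delta/2$, and hence $d_{i+1}\le E_i$. Since $d_i=\min\{E_i,\delta+d_{i+1}\}$, we get
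\[d_1\ge d_2\ge\dots\ge d_{K+m+1}=\theta.\]
If $d_{K+1}=\theta$, then $E_{K+j}=\theta$ for every clause $j$. In that case, making $x$ true exactly when $(x,w)$ is present satisfies every clause. So $d_{K+1}>\theta$. For $i\le K$ we have $E_i\in\{\theta,\infty\}$ and $E_i\ge d_{K+1}$, so $E_i=\infty$. Then $\rho\ge d_1\ge K\delta\ge b$, a contradiction.

The gap is therefore $b/(1+O(\delta))$, which exceeds $b-\varepsilon$ for small $\delta$.
\end{proof}

\section{Motivating agents by non-negative intermediate rewards}\label{sec:mtr}

\subsection{Problem statement}

A \emph{configuration} $r$ assigns a reward to each node. Its total is $\|r\|=\sum_v|r(v)|$. The \emph{value} of a node is the best net gain of a path from it to $t$:
\[V(t)=r(t),\qquad V(u)=r(u)+\max_{w}\,\bigl(V(w)-c(u,w)\bigr),\]
where $w$ ranges over the out-neighbors of $u$. The \emph{score} of $w$ at $u$ is $V(w)-b\,c(u,w)$. The agent moves to an out-neighbor of maximum score if that score is non-negative, and quits otherwise. This is the rule of \cite{T14}, multiplied by $b$.

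\begin{definition}[\cite{T14}]
The problem \mtr{} asks for a motivating configuration of least total. Version I requires $r\ge0$. Version II requires $r\ge0$ and that every run collects all the rewards. Version III allows rewards of either sign. The infima are denoted by $\opt_{\rm I}$, $\opt_{\rm II}$ and $\opt_{\rm III}$.
\end{definition}

Clearly $\opt_{\rm III}\le\opt_{\rm I}\le\opt_{\rm II}$. We use three immediate facts. First, $|V(v)+d(v)|\le\|r\|$ for all $v$. Second, the agent can traverse $(u,w)$ only if $b\,c(u,w)\le\|r\|$. Third,
\begin{equation}\label{eq:tri}
V(u)\ge V(x)-d(u,x)\qquad\text{for all $u,x$, if } r\ge0.
\end{equation}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Fix $\beta\in(0,1)$ and $0<\varepsilon<\beta(1-\beta)$.
\begin{enumerate}
\item[(a)] A polynomial-time algorithm finds a configuration that is feasible for \mtr{} I and II and has total at most $\bigl((\beta(1-\beta)+\varepsilon)n+2\bigr)\opt_{\rm I}$.
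\item[(b)] It is NP-hard to approximate \mtr{} I or II within $(\beta(1-\beta)-\varepsilon)n$.
\end{enumerate}
\end{theorem}

The constant has the following meaning. A total reward $R$ can make the agent pay about $\beta(1-\beta)R$ per step, by holding out a cheap finish that it keeps postponing, but it cannot make the agent pay more. Our algorithm finds a path that is no more expensive than the run of an optimal solution, and essentially refunds its cost. Our reduction shows that, unless a formula is satisfiable, the designer has no better option than this refund.

\subsection{Two lemmas}

\begin{lemma}\label{lem:cost}
If $r\ge0$ and a run $P$ reaches $t$, then $c(P)\le\bigl(\beta+\beta(1-\beta)n\bigr)\|r\|$.
\end{lemma}

\begin{proof}
Let $R=\|r\|$, $P=u_0\cdots u_k$ and $c_i=c(u_i,u_{i+1})$. Let $S_i=V(u_{i+1})-bc_i$ be the score of the $i$-th move. Choose $w$ with $V(u_i)-r(u_i)=V(w)-c(u_i,w)$. Comparing with the score of $w$, and using $V(w)\le R$, we get
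\[S_i\ \ge\ b\bigl(V(w)-c(u_i,w)\bigr)-(b-1)V(w)\ \ge\ b\bigl(V(u_i)-r(u_i)\bigr)-(b-1)R.\]
Since $S_i\ge0$, it follows that $S_i\ge\beta S_i\ge V(u_i)-r(u_i)-(1-\beta)R$. Summing over $i<k$ gives
\[b\,c(P)\le V(t)-V(s)+\sum_{i<k}r(u_i)+(1-\beta)kR.\]
Here $V(t)=r(t)$ and $V(s)\ge S_0\ge0$, so the right side is at most $R+(1-\beta)nR$.
\end{proof}

The second lemma says that, up to a small error, there are only polynomially many value functions. It allows rewards of either sign and is proved in Appendix~\ref{app:list}.

\begin{lemma}\label{lem:list}
Fix a positive integer $K$. Given $G$ and a rational $\eta>0$, one can compute in polynomial time a list of $(nK)^{O(K)}$ functions on the nodes with the following property. For every configuration with $\|r\|\le K\eta$, some $f$ on the list satisfies $|f(v)-V(v)|\le\eta$ for all $v$.
\end{lemma}

\subsection{The algorithm: proof of Theorem~\ref{thm:main}(a)}\label{sec:alg}

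If $d(s)=0$, the zero configuration is motivating, and we are done. Otherwise every motivating configuration has total at least $d(s)$, because the agent must leave $s$. The single reward $C=b\sum_ec(e)$ at $t$ is motivating. So it suffices to compete with an arbitrary motivating $r^*\ge0$ whose total $R$ lies in $[d(s),C]$. Let $V^*$ be its value function.

Put $K=\lceil16/\varepsilon\rceil$. We try all $\eta=2^jd(s)/K$ with $j\ge0$ and $2^jd(s)\le2C$, and all $f$ on the corresponding list of Lemma~\ref{lem:list}. Each trial builds at most one configuration, with rewards on a path $P$. We return the cheapest one that is non-negative and has $P$ as its only run, ending at $t$. This is easy to check. We analyze a trial in which
\[R\le K\eta\le2R\qquad\text{and}\qquad |f-V^*|\le\eta.\]

\paragraph{Choosing the path.}
For a function $f$ on the nodes write
\[\score_f(u,w)=f(w)-b\,c(u,w),\qquad Z_f(u)=\max\{0,\max_w\score_f(u,w)\}.\]
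Call an edge $(u,u')$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\score_f(u,u')\ge Z_f(u)-2\eta$, and
\item[(A2)] $b\,c(u,u')<b\,c(u,w)+d(w,u')$ for every other out-neighbor $w$ of $u$.
\end{enumerate}
Let $P^*$ be the run of $r^*$ that breaks ties in favor of the earliest node in a fixed topological order. Its edges satisfy (A1), since $|f-V^*|\le\eta$. They also satisfy (A2). Indeed, a node $w$ that violates (A2) can reach $u'$, so it is earlier than $u'$, and by \eqref{eq:tri} its score is at least that of $u'$.

The trial takes a cheapest $s$-$t$ path $P=u_0\cdots u_k$ of admissible edges. Thus $c(P)\le c(P^*)$, and by (A1),
\begin{equation}\label{eq:near}
\score_{V^*}(u_i,u_{i+1})\ge Z_{V^*}(u_i)-4\eta.
\end{equation}

\paragraph{Choosing the rewards.}
As in the penalty algorithm of \cite{AK2}, we work backwards along the path. Put $r=0$ off $P$, and choose $r(u_k),\dots,r(u_0)$ in turn so that
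\[V(u_i)=T_i:=f(u_i)+7\eta(k+1-i).\]
The differences $h_i=T_i-V^*(u_i)$ satisfy $h_k\ge6\eta$ and $h_i\ge h_{i+1}+5\eta$.

Let $w$ be an out-neighbor of $u_i$. Follow a path from $w$ that attains $V(w)$, and let $u_j$ be its first node on $P$, possibly $w$ itself. Then $j\ge i+1$, and \eqref{eq:tri} applied to $r^*$ gives
\begin{equation}\label{eq:first}
V(w)\le T_j-d(w,u_j)\le V^*(w)+h_j.
\end{equation}
Hence $\max_w(V(w)-c(u_i,w))\le V^*(u_i)+h_{i+1}<T_i$, so $r(u_i)>0$. Also $r(t)=r^*(t)+h_k>0$.

\paragraph{The agent follows $P$.}
By \eqref{eq:near}, the score of $u_{i+1}$ at $u_i$ is at least $Z_{V^*}(u_i)-4\eta+h_{i+1}$, which is positive. Let $w$ be another out-neighbor, with $j$ as above. If $j=i+1$, then $w$ has a strictly smaller score, by (A2) and the first inequality in \eqref{eq:first}. If $j\ge i+2$, then by \eqref{eq:first} its score is at most $Z_{V^*}(u_i)+h_{i+1}-5\eta$, which is again strictly smaller. So $P$ is the only run, and it collects all rewards.

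\paragraph{The total.}
We have $r(t)=T_k$, and $r(u_i)\le T_i-T_{i+1}+c(u_i,u_{i+1})$ for $i<k$. Therefore
\[\|r\|\le T_0+c(P)\le R+8\eta n+c(P^*).\]
Since $8\eta\le\varepsilon R$, Lemma~\ref{lem:cost} bounds this by $\bigl(2+(\beta(1-\beta)+\varepsilon)n\bigr)R$. \qed

\subsection{Graph construction}

We reduce from 3-SAT. The graph begins with a long \emph{runway}, continues through many copies of a \emph{test block}, and ends with an \emph{assignment block}. If the formula is satisfiable, small rewards in the assignment block steer the agent through all test blocks at once. If it is not, each test block forces the value of its first node above that of its last node. These increases add up to a temptation that has to be outbid at every step of the runway.

Let the formula have $m$ clauses. Fix rationals $0<\alpha<\beta(1-\beta)$ and $0<\xi\le\beta$ with $(\alpha-\xi)/(1+\xi)^2>\beta(1-\beta)-\varepsilon$. Put
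\[
y=\frac{b+2}{b-1},\quad g=y+1,\quad \sigma=\frac1{2m},\quad \delta=\frac{\xi}{g+2m},\quad M=\lceil4/\delta\rceil.
\]
Let $N$ be a large integer, chosen below, and let $L$ be least with $\sigma\delta\lambda^L\ge N$.

A \emph{trap of length $\gamma$ to $x$}, where $\gamma\ge\sigma\delta$, consists of new nodes $z_0,\dots,z_L$, edges $(z_j,z_{j+1},0)$ for $j<L$, and edges $(z_j,x,\gamma\lambda^j)$ for $j\le L$. It is entered only at $z_0$. This is the fan with geometric costs from \cite{KO}.

\begin{lemma}\label{lem:trap}
Let $r\ge0$. Then $V(z_0)\ge V(x)-\gamma$, with equality if the trap carries no reward. If a run enters the trap and reaches $t$, then $\|r\|\ge N$.
\end{lemma}

\begin{proof}
The first claim is immediate. At $z_j$ with $j<L$, the score of $z_{j+1}$ is at least $V(x)-\gamma\lambda^{j+1}$. This exceeds the score $V(x)-b\gamma\lambda^j$ of $x$. So the run uses the edge $(z_L,x)$, whose cost is at least $N$.
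\end{proof}

A \emph{block} has hubs $p_1,\dots,p_{m+1}$. For each literal of clause $i$ it has a node $a$, with edges $(p_i,a,\delta)$ and $(a,p_{i+1},\delta)$. The graph is assembled as follows.
\begin{enumerate}
\item Chain $M$ test blocks, identifying the last hub of each with the first hub of the next. Let $q$ and $q'$ be the first and last hub of the chain.
\item Join $q'$ to the first hub of the assignment block by an edge of cost $g\delta$. The last hub of the assignment block is $t$.
\item Inside each test block, attach the following traps.
\begin{itemize}
\item[(T1)] Each $p_i$ with $i\le m$ has an edge of cost $0$ into a trap of length $(b-1+\sigma)\delta$ to $p_{i+1}$.
\item[(T2)] Whenever a literal node $a$ is the negation of a literal node $a'$ of a later clause, $a$ has an edge of cost $0$ into a trap of length $b\delta$ to $a'$.
\item[(T3)] Each literal node $a$ has an edge of cost $y\delta$ into a trap of length $\delta$ to its copy $\bar a$ in the assignment block.
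\end{itemize}
\item The runway consists of $s=v_1,\dots,v_N$, and we put $v_{N+1}=q$. For $i\le N$ there are edges $(v_i,v_{i+1},\alpha)$, $(v_i,t,\beta)$ and $(v_i,z,0)$. Here $z$ is the entrance of a single trap of length $1$ to $q$.
\end{enumerate}

The graph is acyclic and has $n=N+O(m^3\log(Nm))$ nodes. Taking $N$ to be a large constant times $m^4$ gives $n\le(1+\xi)N$ and $\xi N\ge1$. All costs have polynomial length. Using a trap (T3) of the first clause, we see that
\begin{equation}\label{eq:dq}
d(q)\le(g+2m)\delta=\xi\le\beta,\qquad\text{and also}\qquad d(q')=(g+2m)\delta\le\beta.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

\begin{proposition}\label{prop:yes}
If the formula is satisfiable, then $\opt_{\rm II}\le1+\xi$.
\end{proposition}

\begin{proof}
Fix a satisfying assignment and select one true literal in each clause. Put reward $1$ on $t$, and reward $2\delta$ on each selected node of the assignment block. The total is $1+2m\delta\le1+\xi$. Appendix~\ref{app:ver} verifies that the only run follows the runway and then the selected nodes of every block.
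\end{proof}

\begin{proposition}\label{prop:no}
If the formula is unsatisfiable, then $\opt_{\rm I}\ge\alpha N-1$.
\end{proposition}

\begin{proof}
Let $r\ge0$, and consider a run that reaches $t$. We may assume $\|r\|<N$, so the run enters no trap. By \eqref{eq:tri} and \eqref{eq:dq}, $V(v_{i+1})\ge r(t)-\beta$ for all $i\le N$. So at $v_i$ the score of $v_{i+1}$ is at least $r(t)-\beta-b\alpha$. This exceeds $r(t)-1$, the score of $t$. Hence the run traverses the whole runway and every block.

Fix a test block, and let $a_1,\dots,a_m$ be the literal nodes that the run visits in it. At $p_i$ the agent chooses $a_i$ over the trap (T1), so $V(a_i)-b\delta\ge V(p_{i+1})-(b-1+\sigma)\delta$. Together with $V(p_i)\ge V(a_i)-\delta$, this gives
\[V(a_i)\ge V(p_{i+1})+(1-\sigma)\delta,\qquad V(p_i)\ge V(p_{i+1})-\sigma\delta.\]
Since the formula is unsatisfiable, $a_i$ is the negation of $a_j$ for some $i<j$. At $a_i$ the agent chooses $p_{i+1}$ over the trap (T2) to $a_j$, so
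\[V(p_{i+1})\ge V(a_j)\ge V(p_{j+1})+(1-\sigma)\delta.\]
Chaining these inequalities from $p_1$ to $p_{m+1}$ gives
\[V(p_1)-V(p_{m+1})\ge(1-\sigma)\delta-(i+m-j)\sigma\delta\ge(1-m\sigma)\delta=\delta/2.\]
Summing over the test blocks, $V(q)\ge V(q')+2\ge r(t)+1$. Hence $V(z)\ge V(q)-1\ge r(t)$.

At $v_i$ the agent chooses $v_{i+1}$ over $z$, so $V(v_{i+1})-\alpha\ge V(z)\ge r(t)-\beta$. The maximum in the definition of $V(v_i)$ is therefore attained at $v_{i+1}$, that is,
\[r(v_i)=V(v_i)-V(v_{i+1})+\alpha.\]
Summing over the runway and using $V(v_1)\ge V(z)\ge V(q)-1$, we get $\|r\|\ge\alpha N-1$.
\end{proof}

Since $\opt_{\rm I}\le\opt_{\rm II}$, the two propositions give, for both versions, a gap of at least
\[\frac{\alpha N-1}{1+\xi}\ge\frac{\alpha-\xi}{(1+\xi)^2}\,n>(\beta(1-\beta)-\varepsilon)n.\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Allowing negative rewards}\label{sec:signed}

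Negative rewards can cancel the accumulation that drives Proposition~\ref{prop:no}, and the threshold changes as a result.

\begin{theorem}\label{thm:signed}
Fix $\beta\in(0,1)$ and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] \mtr{} III has a polynomial-time $(\varepsilon n+1)$-approximation.
\item[(b)] It is NP-hard to approximate \mtr{} III within $n^{1-\varepsilon}$.
\item[(c)] Unless $\mathrm{FPT}=\mathrm{W}[1]$, it has no polynomial-time approximation with ratio $n/\varphi(n)$, for any computable, non-decreasing, unbounded $\varphi$.
\end{enumerate}
\end{theorem}

\subsection{The algorithm}

Let $r^*$ be a motivating configuration of either sign, with total $R$. Enumerate $\eta$ and $f$ as in Section~\ref{sec:alg}, and return the cheapest motivating configuration found. In the correct trial, any run of $r^*$ satisfies (A1). Let $P=u_0\cdots u_k$ be an $s$-$t$ path with the fewest edges among those that satisfy (A1).

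Let $r$ be the unique configuration whose value function is $f+3\eta$ on $P$ and $f$ elsewhere. This function is within $4\eta$ of $V^*$. So $|r(v)-r^*(v)|\le8\eta$ for every $v$, and $\|r\|\le R+8\eta n\le(1+\varepsilon n)R$.

At $u_i$ the score of $u_{i+1}$ is at least $Z_f(u_i)+\eta>0$. An out-neighbor off $P$ scores at most $Z_f(u_i)$. An edge to $u_j$ with $j>i+1$ violates (A1), by the choice of $P$, so $u_j$ scores less than $Z_f(u_i)+\eta$. Hence $P$ is the only run. This proves (a). \qed

\subsection{Graph construction}

We reduce from \textsc{Multicolored Clique}. The input is a graph $H$ whose vertices are partitioned into independent sets $U_1,\dots,U_k$, and the question is whether $H$ has a clique of size $k$. The problem is NP-hard, and it is W[1]-hard with parameter $k$ \cite{FHRV}. We may assume that $H$ has an edge. We call the edges of $H$ \emph{items}.

We check consistency with the Hadamard code. Identify the vertices of $H$ with distinct vectors in $\mathbb F_2^p$, where $2^p$ is at most twice their number. There is a \emph{test} for every ordered pair $i\ne i'$ and every $a\in\mathbb F_2^p$. It has an \emph{option} $(A,B)$ for each bit $e$:
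\begin{itemize}
\item $A$ is the set of items between $U_i$ and $U_{i'}$ whose endpoint $v\in U_i$ has $\langle a,v\rangle=e$;
\item $B$ is the set of all items with an endpoint $v\in U_i$ such that $\langle a,v\rangle\ne e$.
\end{itemize}
A set $S$ of items \emph{passes} the option if it meets $A$ and avoids $B$.

\begin{lemma}\label{lem:tests}
In every test, the edge set of a $k$-clique passes one option and avoids the set $A$ of the other. If $H$ has no $k$-clique, then every $S$ fails both options in at least a $1/(2k^2)$ fraction of the tests.
\end{lemma}

\begin{proof}
For a clique with vertex $v\in U_i$, take $e=\langle a,v\rangle$. Now suppose there is no clique. If $S$ has no item between some $U_i$ and $U_{i'}$, it fails both options in $2^p$ tests. Otherwise two items of $S$ have different endpoints $v,v'$ in some $U_i$. For the $2^{p-1}$ vectors $a$ with $\langle a,v\rangle\ne\langle a,v'\rangle$, the set $S$ then meets both sets $B$. There are fewer than $k^22^p$ tests in all.
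\end{proof}

Let $N$ be a multiple of the number of tests that is at least $8k^2$ and at least the number of items. List the tests as $1,\dots,N$, each equally often. Put
\[\omega=\frac b{b-1},\qquad y=\frac{b\omega+2}{b-1},\qquad\gamma=y+b\omega-\tfrac34,\qquad D=by-1=y+b\omega+1,\]
and let $L$ be least with $\lambda^L\ge N$. The task graph has the following parts.
\begin{enumerate}
\item Each item $x$ is a node, with an edge $(x,t,0)$. There are hubs $s=p_1,\dots,p_{N+1}$ and an edge $(p_{N+1},t,y+\omega-1)$.
\item Each option $(A,B)$ of test $j$ has three nodes $u,u',z$, with edges $(p_j,u,0)$, $(u,u',\omega)$, $(u',p_{j+1},0)$ and $(u,z,0)$. It also has edges $(u',x,y)$ for $x\in A$, edges $(z,x,\gamma)$ for $x\in B$, and edges $(z,x,\gamma+1)$ for all other items.
\item A \emph{wide trap} has layers $W_0,\dots,W_L$ with $|W_l|=\lceil N/\lambda^l\rceil$. Edges of cost $0$ lead from every $u'$ and every $z$ to all of $W_0$, and from all of $W_l$ to all of $W_{l+1}$. Every node of $W_l$ has an edge of cost $D\lambda^l$ to every item.
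\end{enumerate}
The graph is acyclic and has $n=\Theta(N)$ nodes.

\subsection{Proof of hardness}

\begin{proposition}\label{prop:yes3}
If $H$ has a $k$-clique, then $\opt_{\rm III}=O(k^2)$.
\end{proposition}

\begin{proof}
Put reward $b(y+\omega)$ on $t$ and reward $1$ on each edge of the clique. Appendix~\ref{app:ver} verifies that this is motivating.
\end{proof}

\begin{proposition}\label{prop:no3}
If $H$ has no $k$-clique, then $\opt_{\rm III}=\Omega(N/k^2)$.
\end{proposition}

\begin{proof}
Let $R=\|r\|$, and consider a run that reaches $t$. Suppose first that it visits an item $x$. There are three cases.
\begin{itemize}
\item It comes from a node $u'$ or $z$, along an edge of cost at least $y$. Then every $w\in W_0$ satisfies $V(x)-by\ge V(w)\ge r(w)+V(x)-D$. So $r(w)\le-1$, and $R\ge N$.
\item It comes from $W_l$ with $l<L$. The same comparison gives $r(w)\le-(b-\lambda)D\lambda^l$ for all $w\in W_{l+1}$. So $R\ge(b-\lambda)DN/\lambda$.
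\item It comes from $W_L$. Then $R\ge bD\lambda^L\ge bDN$.
\end{itemize}
We may therefore assume that the run visits no item. It then visits every hub, and the nodes $u,u'$ of one option $(A,B)$ of each test. Define
\[\mu=\max_{\text{items }x}V(x),\qquad S=\{x:V(x)\ge\mu-\tfrac12\},\qquad\theta=\mu-y-\tfrac12,\qquad e_j=\max\{0,V(p_j)-\theta\}.\]
Let $\rho_j$ be the sum of $|r|$ over $p_j$ and the six nodes of test $j$. The agent's choices at $p_j$, $u$ and $u'$ give
\begin{gather*}
V(p_j)=r(p_j)+V(u),\qquad V(u')\ge V(z)+b\omega,\qquad V(u)=r(u)+V(u')-\omega,\\
V(u')=r(u')+\max\Bigl\{V(p_{j+1}),\ \max_{x\in A}V(x)-y\Bigr\}.
\end{gather*}
In particular $V(u')-\theta\le r(u')+\max\{e_{j+1},\frac12\}$. Since $\omega>1$, we get $e_j\le\rho_j+\max\{0,e_{j+1}-\omega\}$, that is,
\begin{equation}\label{eq:tele}
\min\{e_{j+1},\omega\}\le\rho_j+e_{j+1}-e_j.
\end{equation}

Suppose that $S$ fails the option taken in test $j$. If $S$ avoids $A$, then $V(u')-\theta\le r(u')+e_{j+1}$. On the other hand $V(z)\ge r(z)+\mu-\gamma-1$, which gives $V(u')-\theta\ge r(z)+\frac14$. If $S$ meets $B$, then $V(z)\ge r(z)+\mu-\frac12-\gamma$, which gives $V(u')-\theta\ge r(z)+\frac34$. In both cases
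\[\rho_j+\min\{e_{j+1},\omega\}\ge\tfrac14.\]
By Lemma~\ref{lem:tests}, this holds for at least $N/(2k^2)$ indices $j$. Summing, and using \eqref{eq:tele} for all $j$, we obtain $N/(8k^2)\le2R+e_{N+1}$.

Finally, $\mu\ge r(x)+r(t)$ for any item $x$. Hence $V(p_{N+1})-\theta\le r(p_{N+1})-r(x)+\frac32-\omega$, and so $e_{N+1}\le R+\frac12$. Therefore $3R\ge N/(8k^2)-\frac12\ge N/(16k^2)$.
\end{proof}

The two propositions give a gap of at least $n/(Ck^4)$, for a constant $C$ that depends only on $\beta$. For (b), choose $N$ polynomial in the size of $H$ with $N^\varepsilon>Ck^4$. For (c), choose $N$ with $\varphi(N)>Ck^4$. This needs only a computable function of $k$ plus a polynomial in the size of $H$, so an algorithm with ratio $n/\varphi(n)$ would make \textsc{Multicolored Clique} fixed-parameter tractable. This completes the proof of Theorem~\ref{thm:signed}. \qed

\section{Conclusion and further work}

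We have determined the approximability of all three versions of the minimum total reward problem, and that of motivating subgraphs for fixed bias. A designer who can only pay the agent must accept a ratio of $\beta(1-\beta)n$ in the worst case. One who can also charge the agent can make the constant arbitrarily small, but cannot escape linear growth.

Our algorithms enumerate $n^{O(1/\varepsilon)}$ functions for fixed $\varepsilon$. We do not know whether the constant $\beta(1-\beta)$ can be approached by an algorithm whose exponent is independent of $\varepsilon$. It would also be interesting to know whether repeated test blocks can narrow the gap between $1.08192$ and $2$ that \cite{AK2} leaves for penalties on edges.

\begin{thebibliography}{99}
\bibitem{Ak} G.~A. Akerlof. Procrastination and obedience. \emph{American Economic Review} 81(2):1--19, 1991.
\bibitem{AK1} S.~Albers and D.~Kraft. Motivating time-inconsistent agents: a computational approach. \emph{Theory of Computing Systems} 63:466--487, 2019. arXiv:1601.00479.
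\bibitem{AK2} S.~Albers and D.~Kraft. On the value of penalties in time-inconsistent planning. In \emph{ICALP}, 2017. arXiv:1702.01677.
\bibitem{BDIS} T.~Belova, Y.~Dementiev, A.~Ignatiev and D.~Sagunov. Structural approach to guiding a present-biased agent. arXiv:2601.07763, 2026.
\bibitem{FHRV} M.~R. Fellows, D.~Hermelin, F.~Rosamond and S.~Vialette. On the parameterized complexity of multiple-interval graph problems. \emph{Theoretical Computer Science} 410:53--61, 2009.
\bibitem{FS} F.~V. Fomin and T.~J.~F. Str{\o}mme. Time-inconsistent planning: simple motivation is hard to find. In \emph{AAAI}, 2020. arXiv:1911.07536.
\bibitem{GILP} N.~Gravin, N.~Immorlica, B.~Lucier and E.~Pountourakis. Procrastination with variable present bias. In \emph{EC}, 2016. arXiv:1606.03062.
\bibitem{KO} J.~Kleinberg and S.~Oren. Time-inconsistent planning: a computational problem in behavioral economics. In \emph{EC}, 2014. arXiv:1405.1254.
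\bibitem{OR} T.~O'Donoghue and M.~Rabin. Doing it now or later. \emph{American Economic Review} 89(1):103--124, 1999.
\bibitem{T14} P.~Tang, Y.~Teng, Z.~Wang, S.~Xiao and Y.~Xu. Computational issues in time-inconsistent planning. arXiv:1411.7472, 2014.
\bibitem{T17} P.~Tang, Y.~Teng, Z.~Wang, S.~Xiao and Y.~Xu. Computational issues in time-inconsistent planning. In \emph{AAAI}, 2017.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:list}}\label{app:list}

Put $\theta=\eta/2$ and $J=2K$, so that $\|r\|\le J\theta$. A \emph{labelling} consists of a set $X\ni t$ and a number for each node of $X$. It defines a function $f$ that equals the label on $X$ and satisfies $f(v)=\max_w(f(w)-c(v,w))$ off $X$. Write $e=f-V$. The labelling is \emph{sound} if $-\theta\le e\le0$ on $X$.

The \emph{grid labels} of a node $x$ are the numbers $-d(x)+j\theta$ with integer $|j|\le J$. Since $|V(x)+d(x)|\le J\theta$, one of them is sound. We build a sound labelling with $|e|\le2\theta$ everywhere, and then count the choices made.

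\paragraph{Bounding $e$ from below.}
For each $v\ne t$ fix an out-neighbor that attains the maximum in the definition of $V(v)$. These edges form a tree directed towards $t$. Scan the nodes in topological order. The \emph{group} of $x$ consists of $x$ and the nodes whose tree path reaches $x$ through unmarked nodes only, starting node included. Mark $x$ if its group carries total $|r|$ at least $\theta$, and mark $t$ in any case.

The groups of marked nodes are disjoint, so at most $J+1$ nodes are marked. On any tree path, the nodes before the first marked node lie in the group of an unmarked node, so they carry total $|r|$ less than $\theta$.

Start with $X$ equal to the set of marked nodes, with sound grid labels. Consider any sound labelling whose domain contains the marked nodes. Follow the tree from a node $v$ to the first node $x\in X$, at cost $c_0$. Then $f(v)\ge V(x)-\theta-c_0$ and $V(v)\le V(x)-c_0+\theta$. Thus $e\ge-2\theta$ everywhere.

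\paragraph{Bounding $e$ from above.}
Suppose that $e(v)>2\theta$ for some $v$, and take the last such $v$ in topological order. Starting from $x_0=v$, let $x_{i+1}$ attain the maximum in the definition of $f(x_i)$, with ties broken by a fixed rule. Stop at the first $x_p$ with $e(x_p)\le\theta$. This happens at the latest when the path meets $X$, and $x_0,\dots,x_{p-1}\notin X$.

For $i<p$ we have $V(x_i)\ge r(x_i)+V(x_{i+1})-c(x_i,x_{i+1})$, and so $e(x_i)\le e(x_{i+1})-r(x_i)$. Hence
\[\sum_{i<p}|r(x_i)|\ge e(v)-e(x_p)>\theta.\]
Add $x_0,\dots,x_{p-1}$ to $X$. Give $v$ a sound grid label. For $0<i<p$ give $x_i$ the label $f(x_i)-2\theta$, computed from the current $f$. This label is sound, because $\theta<e(x_i)\le2\theta$. Then recompute $f$ and repeat.

Each round adds new nodes with total $|r|$ greater than $\theta$. So after at most $J$ rounds we have $|e|\le2\theta=\eta$ everywhere.

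\paragraph{Counting.}
The initial labelling is determined by at most $J+1$ nodes and their grid labels. Each round is determined by the current labelling, the node $v$, the number $p$, and one grid label. Enumerating all these choices requires no knowledge of $r$, and yields $(nK)^{O(K)}$ functions, each computable in polynomial time. \qed

\section{Verification in Propositions~\ref{prop:yes} and~\ref{prop:yes3}}\label{app:ver}

\subsection{Proposition~\ref{prop:yes}}

In the assignment block, hubs have value $1$, selected nodes have value $1+\delta$, and the other literal nodes have value $1-\delta$. So $V(q')=h$, where $h=1-g\delta$.

We claim that in each test block, hubs have value $h$, selected nodes have value $h+\delta$, and the other literal nodes have value less than $h$. This follows by backward induction and Lemma~\ref{lem:trap}. For a literal node $a$, the next hub contributes $h-\delta$, and each trap (T2) contributes at most $h+\delta-b\delta<h$. The trap (T3) contributes $V(\bar a)-g\delta$, which is $h+\delta$ if $a$ is selected and $h-\delta$ otherwise. For a hub, the selected node contributes $h$ and all other out-neighbors contribute less.

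Since $\delta\le\beta/(g+2m)$, we have $h\ge1-\beta$, $h>b\delta$ and $bg\delta<1$. The agent moves as follows.
\begin{enumerate}
\item At $v_i$, the score of $v_{i+1}$ is at least $1-\beta-b\alpha>0$. The score of $t$ is $0$, and that of $z$ is $h-1<0$.
\item At a hub of a test block other than $q'$, the selected node scores $h-(b-1)\delta>0$. The other literal nodes score less than $h-b\delta$, and the trap (T1) scores $h-(b-1+\sigma)\delta$.
\item At a selected node of a test block, the next hub scores $h-b\delta>0$. A trap (T2) leads to a false literal, which is not selected, so it scores less than $h-b\delta$. The trap (T3) scores $1-by\delta=h-(b+1)\delta$.
\item At $q'$, the only out-neighbor scores $1-bg\delta>0$.
\item In the assignment block, the selected node is the strictly best choice at each hub, and all moves score at least $1-b\delta>0$.
\end{enumerate}
So the run is unique, reaches $t$, and collects every reward.

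\subsection{Proposition~\ref{prop:yes3}}

Let $\mu=1+b(y+\omega)$ and $h=\mu-y$. The items of the clique have value $\mu$, and the other items have value $\mu-1$. The nodes of $W_0$ have value $\mu-D=h-b\omega-1$.

We claim that every hub has value $h-\omega$. This holds for $p_{N+1}$. Assume it for $p_{j+1}$, and apply Lemma~\ref{lem:tests} to test $j$. In the option that the clique passes,
\[V(u')=h,\qquad V(z)=\mu-\gamma-1=h-b\omega-\tfrac14,\qquad V(u)=h-\omega.\]
In the other option, $V(u')\le h-1$ and $V(z)\le\mu-\gamma=h-b\omega+\frac34$. So there $V(u)<h-\omega$, because $(b-1)\omega=b>\frac34$. This proves the claim. The agent moves as follows.
\begin{enumerate}
\item At $p_j$ it strictly prefers the option that the clique passes, with score $h-\omega>0$.
\item At $u$, the node $u'$ scores $h-b\omega=1+(b-1)y>0$, and $z$ scores $\frac14$ less.
\item At $u'$, the next hub scores $h-\omega$. The nodes of $W_0$ score $h-b\omega-1$, and items score at most $\mu-by=h-b\omega-2$.
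\item At $p_{N+1}$, the target scores $b(y+\omega)-b(y+\omega-1)=b>0$.
\end{enumerate}
So the run is unique and reaches $t$. The total reward is $b(y+\omega)+\binom k2$.

\end{document}
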